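\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]

\begin{document}
\title[Adiabatic evolution after an eigenvalue disappears]
{Adiabatic evolution after the disappearance of an eigenvalue:
general potentials on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
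\begin{abstract}
We consider the Schr\"odinger equation on the half-line with a rapidly
decaying potential that varies on the time scale $1/\e$, and we follow a
bound state whose eigenvalue is absorbed by the continuous spectrum.
Fedotov described this process for a shrinking square well and conjectured
that similar asymptotics hold for general potentials. We prove the conjecture
in a corrected form: the amplitude left in the well is given by a closed
formula in terms of the Jost function at zero energy, with relative error
$O(\e^{1/2})$. We also find the escaping wave in $L^2$, and we show that an
eigenvalue born later recaptures the particle with a probability asymptotic
to an explicit multiple of $\e$.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the problem
\begin{equation}\label{main}
i\e\,\p_\tau\Psi=-\p_x^2\Psi+v(x,\tau)\Psi,\quad x>0,\qquad \Psi|_{x=0}=0,
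\end{equation}
in the adiabatic limit $\e\to0$. Here $\tau=\e t$ is the slow time. Denote by
$H(\tau)$ the Dirichlet operator on the right-hand side. To a negative
eigenvalue $E(\tau)$ of $H(\tau)$ there corresponds a solution with the
asymptotic expansion
\begin{equation}\label{adia}
e^{-\frac i\e\int_{\tau_0}^\tau E(\tau')\,d\tau'}
\sum_{n\ge0}\e^n\psi_n(x,\tau),
\end{equation}
see, e.g., \cite{N}. We ask what becomes of this solution when $E(\tau)$
reaches the continuous spectrum and disappears.

Fedotov \cite{F} answered this question for the shrinking square well
\begin{equation}\label{well}
v(x,\tau)=-1\ \text{ for } x\le 1-\tau,\qquad v(x,\tau)=0\ \text{ for } x>1-\tau,
\end{equation}
where \eqref{main} can be solved exactly. He conjectured that his formulas
extend to rapidly decaying non-positive potentials whose eigenvalues approach
zero in the same way. Sergeev and Fedotov \cite{SF1,SF2} went on to describe
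the solution outside the well \eqref{well}. As far as we know, the general
case has remained open. In physics, the transition itself was described by
Demkov \cite{D1,D2}, starting from a zero-range model, and by Pierce
\cite{P} in underwater acoustics. Rigorous results on the loss of a bound
state in other models are in \cite{PD,CJKN}. There the state at the
threshold is square integrable, and \cite{CJKN} lists the case of a threshold
resonance as open. For \eqref{main}, the threshold state is always a
resonance.

We prove a corrected form of Fedotov's conjecture, with no sign condition on
$v$, and we allow eigenvalues to be born as well as to disappear. As in
\cite{F}, the solution is a superposition of waves. The exact difference
equation used there is replaced by a pseudodifferential equation on the
boundary $x=0$ whose principal symbol is the Jost function.

\section{Main results}
\subsection{The potentials we consider}
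The potential is real and is defined for $\tau$ in a neighborhood of a compact
interval $[T_0,T]$. We assume that there is a smooth family $x=X(y,\tau)$ of
diffeomorphisms of $[0,\infty)$, with $X(y,\tau)=y$ for large $y$, such that
\begin{equation}\label{V}
\tau\mapsto\langle y\rangle^l\,v(X(y,\tau),\tau)\in L^\infty(\R_+)
\quad\text{is infinitely differentiable for every } l.
\end{equation}
The main case is $X=y$. The change of variables admits moving discontinuities,
so that \eqref{well} is included for any $T<1$.

\subsection{Critical moments}
For $\im k\ge0$, let $f(x,k,\tau)\sim e^{ikx}$ be the Jost solution of
$-f''+vf=k^2f$. Put
$$F(k,\tau)=f(0,k,\tau),\qquad M(\tau)=F(0,\tau).$$
Let $\varphi(x,\tau)$ solve $-\varphi''+v\varphi=0$ with $\varphi(0)=0$ and
$\varphi'(0)=1$. Then $M=\lim_{x\to\infty}\varphi'$.

We call the zeros of $M$ \emph{critical moments}. An eigenvalue can appear or
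disappear only at such a moment. A critical moment $\tau_j$ is a simple zero
of $M$ exactly when an eigenvalue $E_j$ tends to zero there as it does for
\eqref{well}:
\begin{equation}\label{alpha}
\sqrt{-E_j(\tau)}=-\alpha_j(\tau-\tau_j)-\gamma_j\alpha_j^3(\tau-\tau_j)^2
+O((\tau-\tau_j)^3),\qquad\alpha_j\ne0,
\end{equation}
see Section~\ref{s:phase}. This eigenvalue exists for
$\alpha_j(\tau-\tau_j)<0$. We call $\tau_j$ a \emph{death} if $\alpha_j>0$
and a \emph{birth} if $\alpha_j<0$. Some of the results use the condition
\begin{itemize}
\item[(S)] all critical moments in $(\tau_0,T]$ are simple.
\end{itemize}
We then denote these moments by $\tau_1<\dots<\tau_m$ and put
$\tau_{m+1}=+\infty$.

\subsection{The solution we study}
Throughout, $\tau_0\in(T_0,T)$ is a simple critical moment at which an
eigenvalue $E=E_0$, existing on $[T_0,\tau_0)$, dies. Let $\psi(\cdot,\tau)$
be its normalized eigenfunction, positive for large $x$. We study an
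\emph{adiabatic solution} $\Psi$. By this we mean a family of solutions of
\eqref{main} whose values at $\tau=T_0$ are polynomially bounded in $1/\e$ in
$H^1_0$ and are asymptotic in $L^2$ to a formal solution \eqref{adia} with
$\psi_0=\psi$. Such a family exists, and it is unique up to a factor
$1+O(\e)$ and an error $O(\e^\infty)$.

We need the special functions
\begin{equation}\label{FA}
\cF(z,\xi)=\frac{e^{-i\pi/4}}{2\sqrt\pi}\int_{e^{2\pi i/3}\infty}^{+\infty}
e^{-\frac{u^3}3+izu^2+i\xi u}\,u\,du,\qquad
\cA(z)=\int_0^\infty e^{-\frac{u^3}3+izu^2}\,u\,du.
\end{equation}
Write $\cF(z)=\cF(z,0)$. With $y=e^{i\pi/6}z$, one has
$\cF(z)=\sqrt\pi\,e^{-2y^3/3-i\pi/12}(y\Ai(y^2)-\Ai'(y^2))$. Thus $\cF(z)$ and
$\cA(z)$ are the functions $F(e^{i\pi/6}z)$ and $a(z)$ of \cite{F}. The method
of steepest descents gives
\begin{equation}\label{FAas}
\begin{aligned}
\cF(z)&=z^{1/2}e^{-4iz^3/3}(1+O(z^{-3})), && z\to+\infty,\\
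\cF(z)&=-\tfrac i8|z|^{-5/2}(1+O(z^{-3})), && z\to-\infty,\\
\cA(z)&=\tfrac i{2z}+O(|z|^{-5/2}), && z\to\pm\infty,
\end{aligned}
\end{equation}
and the last two formulas can be differentiated. Finally, put
$\beta=(\alpha_0\e/2)^{1/3}$ and
$$\ell_j=\Big(\frac{4\e}{\alpha_j^2}\Big)^{1/3},\quad
z_j=\frac{\tau_j-\tau}{\ell_j},\quad \rho_j=|\tau-\tau_j|+\e^{1/3},\quad
\cD_j=1-\frac{i\gamma_j\e}{2\ell_j^2}\,\frac{d^2}{dz^2}.$$

\subsection{Breakdown of the adiabatic expansion, $\tau\le\tau_0$}
\begin{Th}\label{th1}
Let $Z=\big(\frac3{4\e}\int_\tau^{\tau_0}|E|\,d\tau'\big)^{1/3}$. Uniformly for
$T_0\le\tau<\tau_0$ and bounded $x$,
$$\Psi(x,\tau)=Z^{-1/2}\cF(Z)\,\psi(x,\tau)+O(\e^{2/3}).$$
\end{Th}

\subsection{After the disappearance}
The following theorem is our main result.
\begin{Th}\label{th2}
Assume {\rm(S)}, and let $\tau_1,\dots,\tau_m$ be deaths. Fix $\delta>0$. The
following formulas are uniform in $\tau\le T$ and bounded $x$. If
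$\tau_0\le\tau\le\tau_1-\delta$, then
\begin{equation}\label{near0}
\Psi=2\sqrt\beta\,\alpha_0(\tau-\tau_0)\frac{\varphi(x,\tau)}{M(\tau)}\,
(\cD_0\cF)(z_0)+O\big(\e^{3/2}\rho_0^{-5/2}\big).
\end{equation}
If $1\le j\le m$ and $\tau_{j-1}+\delta\le\tau\le\tau_{j+1}-\delta$, then
\begin{equation}\label{nearj}
\Psi=\frac{-i\e}{\sqrt{2\alpha_0}}\,\frac{\varphi(x,\tau)}{M(\tau)}
\left[\frac1{(\tau-\tau_0)^{3/2}}
-\frac{1+2iz_j(\cD_j\cA)(z_j)}{(\tau_j-\tau_0)^{3/2}}\right]
+O\Big(\frac{\e^{3/2}}{\rho_j}\Big).
\end{equation}
In particular, if $\tau>\tau_0$ stays away from the critical moments, then
\begin{equation}\label{between}
\Psi=\frac{-i\e}{\sqrt{2\alpha_0}\,(\tau-\tau_0)^{3/2}}\,
\frac{\varphi(x,\tau)}{M(\tau)}+O(\e^{3/2}).
\end{equation}
\end{Th}
The apparent singularities of \eqref{near0} and \eqref{nearj} at the critical
moments are removable. The solution is of order $\e^{1/6}$ at $\tau_0$, of
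order $\e^{2/3}$ at later deaths, and of order $\e$ in between. In each case the
error is smaller by a factor $\e^{1/2}$.

\subsection{The escaping wave}
The next theorem needs no assumption on $v$ after $\tau_0$ other than
\eqref{V}.
\begin{Th}\label{th3}
Fix $C>0$. Uniformly for $\tau_0-C\e^{1/3}\le\tau\le T$,
$$\big\|\Psi(x,\tau)-2\sqrt\beta\,f(x,0,\tau)\,\cF(z_0,\beta x)\big\|_{L^2(\R_+)}
=O(\e^{1/4}).$$
In general, the exponent $1/4$ cannot be increased. Under {\rm(S)}, the error
is $O(\e^{1/3})$.
\end{Th}
The function $\cF(z_0,\beta x)$ is the wave packet of Demkov's model \cite{D1}.

\subsection{Recapture}
\begin{Th}\label{th4}
Fix $\tau\in(\tau_0,T]$, and let $\tilde\psi$ be a normalized eigenfunction of
$H(\tau)$ with a negative eigenvalue. Then
$|\langle\tilde\psi,\Psi\rangle|^2=O(\e^{1/2})$. If {\rm(S)} holds and this
eigenvalue was born at $\tau_j>\tau_0$, then
\begin{equation}\label{recapture}
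|\langle\tilde\psi,\Psi(\cdot,\tau)\rangle|^2=
\frac{\pi\e}{\alpha_0|\alpha_j|\,(\tau_j-\tau_0)^3}+O(\e^{3/2}).
\end{equation}
\end{Th}
Any number of births and deaths may occur between $\tau_0$ and $\tau_j$.
Formally, the leading term is the squared overlap of two Demkov packets. For
physical treatments of recapture, see \cite{Dev,SP,Az}.

\subsection{Comments}
For \eqref{well}, one has $\varphi=\sin x$ in the well, $M=\cos(1-\tau)$,
$\alpha_j=1$ and $\gamma_j=(1-\tau_j)/2$. The solution $\Psi_n$ of \cite{F}
corresponds to $\pm2^{-1/2}c_n\Psi$, where $|c_n|=1$. Theorem~\ref{th1} then
reduces to \cite[Theorem 2.3]{F}, with a better error term. Formula
\eqref{between} becomes
$$\Psi_n=\frac{-ic_n\e\,\sin x}{2(\tau-\tau_0)^{3/2}\sin(\tau-\tau_0)}
+O(\e^{3/2}).$$
In \cite[Theorem 2.4]{F}, the same quantity is found with error $O(\e^{7/6})$
as the sum of three terms: an Airy term, an infinite series, and the Laplace
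transform of a Hurwitz-type function. The coefficients of that series are, up
to a common factor, the residues of $s^{-3/2}/\sin s$. It was conjectured in
\cite{F} that, for general $v$, one only has to replace $\sin x$ by a
zero-energy solution. Theorem~\ref{th2} confirms the dependence on $x$, and
shows that the dependence on time must be expressed through $1/M(\tau)$.

For bounded $z_0$, the part of \eqref{near0} containing $\gamma_0$ is of order
$\e^{1/2}$. It is absent from the Airy term of \cite{F} (we refer to the arXiv
version). It corresponds to the term $I_2/\e$ in the computation there, which
contributes $O(\e^{1/2})$ once its prefactor is taken into account.

We do not treat a degenerate zero of $M$ at $\tau_0$ itself, such as the
touching of the threshold studied in \cite{Dev,SP,Az}. Nor do we derive
pointwise formulas far from the well like those of \cite{SF1,SF2}, although
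Proposition~\ref{rep} represents $\Psi$ on the whole half-line to any order
in $\e$.

\section{Reduction to an equation on the boundary}
From now on, $\eta=\e^{1/2}$ and $h=\e^{1/3}$. The letters $C,c$ denote
positive constants independent of $\e$, and ``negligible'' means
$O(\e^\infty)$. For $\omega\in\R$, put $p=\eta|\omega|^{1/2}$, and let $k=p$ if
$\omega>0$ and $k=ip$ if $\omega<0$. Then $k^2=\e\omega$, and $k$ extends
analytically to $\im\omega>0$ with $\im k>0$.

\subsection{Adiabatic Jost solutions}
\begin{Le}\label{jost}
There are functions $f_n=e^{ikx}m_n(x,k,\tau)$, analytic for $\im k>0$, such
that $f_0=f$ and $(-\p_x^2+v-k^2)f_n=i\p_\tau f_{n-1}$ for $n\ge1$. After the
substitution $x=X(y,\tau)$, the functions $m_n-\delta_{n0}$ and $\p_xm_n$ are
smooth in $(k,\tau)$ for $\im k\ge0$. Each of their derivatives in $(k,\tau)$
is $O(\langle k\rangle^C\langle y\rangle^{-l})$ for every $l$.
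\end{Le}
\begin{proof}
Put $m_{-1}=0$ and $w_n=vm_n-i\p_\tau m_{n-1}$. Solve the Volterra equations
$$m_n=\delta_{n0}+\int_x^\infty\!\Big(\int_0^{x'-x}\!\!e^{2ikt}dt\Big)w_n(x')\,dx',
\quad\text{so that}\quad
\p_xm_n=-\int_x^\infty\! e^{2ik(x'-x)}w_n\,dx'.$$
The $l$th $k$-derivative of the kernel is $O((x'-x)^{l+1})$. Hence the
iterations converge in all polynomially weighted sup norms, uniformly in $k$.
In the variable $y$ the coefficients are smooth in $\tau$, each
$\tau$-derivative of the kernel costs at most a factor $\langle k\rangle$, and
$\p_\tau$ at fixed $x$ becomes $\p_\tau-X_\tau\p_x$. The derivatives satisfy
Volterra equations with the same kernel. Induction on $n$ and on the order of
the derivative completes the proof.
\end{proof}
Both $f$ and $f_k$ at $k=0$ solve the zero-energy equation. Their Wronskian,
computed at infinity, equals $i$. Therefore
\begin{equation}\label{wr}
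M(\tau)f_k(x,0,\tau)-F_k(0,\tau)f(x,0,\tau)=i\varphi(x,\tau).
\end{equation}
In particular, $F_k(0,\tau)\ne0$ at every critical moment.

\subsection{The boundary operator}
For a Schwartz function $B(\tau)=\int e^{-i\omega\tau}\hat B(\omega)\,d\omega$,
set
$$\Op(b)B=\int b(k,\tau)\,e^{-i\omega\tau}\hat B(\omega)\,d\omega .$$
Fix a large $N$. Let $f^N=\sum_{n\le N}\e^nf_n$ and
$F^N=f^N|_{x=0}=\sum_{n\le N}\e^nF_n$, and put
$$\Phi[B]=\Op(f^N)B,\qquad PB=\Op(F^N)B=\Phi[B]\big|_{x=0}.$$
By Lemma~\ref{jost},
\begin{equation}\label{res}
(i\e\p_\tau+\p_x^2-v)\Phi[B]=i\e^{N+1}\Op(\p_\tau f_N)B.
\end{equation}
Plancherel's theorem (for $\omega>0$) and the $L^2$-boundedness of the Laplace
transform (for $\omega<0$) give
\begin{equation}\label{planch}
\Big\|\int e^{ikx}b(\omega)\,d\omega\Big\|^2_{L^2(\R_+)}
\le C\eta^{-1}\int|\omega|^{1/2}|b|^2\,d\omega .
\end{equation}
All functions $B$ below satisfy $\hat B=O(\langle\e\omega\rangle^{-l})$ for
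every $l$. For them, the right-hand side of \eqref{res} is $O(\e^N)$ in $L^2$,
and $\Phi[B]=O(1/\e)$ in $H^1$. It remains to solve the equation $PB=0$.

We use two properties of these operators. The first is \emph{causality}: if
$B=0$ for $\tau\le\tau'$, then $\Phi[B]=0$ for $\tau\le\tau'$. To see this,
close the contour in the half-plane $\im\omega>0$. The second follows from
$F^N-M=O(\eta\langle\omega\rangle^C)$:
\begin{equation}\label{PM}
Pu=Mu+O(\eta)\ \text{ in } C^\infty
\quad\text{if $u$ is bounded in the Schwartz space.}
\end{equation}

\subsection{Stability}\label{s:stab}
Since $v$ is bounded, \eqref{main} has a unitary propagator. This propagator is
bounded in $H^1_0$ uniformly in $\e$. Indeed, passing to the variable $y$ shows
that the $\tau$-derivative of the form $\langle H(\tau)u,u\rangle$ is
$O(\|u\|\,\|u\|_{H^1})$, so the energy estimate applies (first to $v$ mollified
in $\tau$).

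Suppose that $\Phi$ satisfies the differential equation up to $O(\e^n)$ in
$L^2$, and that $\Phi(0,\tau)=O(\e^n)$ in $C^1$. Subtract $\Phi(0,\tau)e^{-x}$
and use Duhamel's formula. It follows that the $L^2$-distance from $\Phi$ to
any solution of \eqref{main} changes in time by $O(\e^{n-1})$. Given polynomial
bounds in $H^1$, the inequality $\|u\|_\infty^2\le2\|u\|\,\|u'\|$ turns
$L^2$-errors of high order into uniform ones.

The coefficients in \eqref{adia} are found from
$(H-E)\psi_n=i\p_\tau\psi_{n-1}$. The solvability conditions
$\langle\psi,\p_\tau\psi_n\rangle=0$ determine the series up to multiplication
by a power series in $\e$ with constant coefficients. By Borel's lemma and the
preceding paragraph, adiabatic solutions exist, and they keep the expansion
\eqref{adia} on compact intervals on which the eigenvalue exists. We denote by
$\Psi^{(j)}$ an adiabatic solution for $E_j$, with the phase integral starting
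at $\tau_j$. Thus $\Psi^{(0)}=\Psi$.

\section{The boundary equation near a critical moment}
Fix a simple critical moment $\tau_j$. We omit the index $j$ and write
$s=\tau-\tau_j$. We work on the half-line $\sigma\omega>0$, where $\sigma=-$,
or else $\sigma=+$ and $\alpha>0$. Functions of $k$ are regarded as functions
of $p\in[0,p_0]$, with $p_0$ small and fixed.

\subsection{The phase}\label{s:phase}
Since $M'(\tau_j)\ne0$, Malgrange's preparation and division theorems
\cite[Theorems 7.5.5 and 7.5.6]{H} give the following near $p=s=0$. There are
smooth complex functions $g(p)$ and $Q(p,\tau)$ such that
\begin{equation}\label{prep}
F=(s-g)\,Q,\qquad g(0)=0,\qquad Q(0,\tau_j)=M'(\tau_j),
\end{equation}
and any smooth $b(p,\tau)$ can be written, with smooth $Rb$ and $Db$, as
\begin{equation}\label{div}
b=(Rb)(p)+(s-g(p))\,(Db)(p,\tau).
\end{equation}
The Taylor series in $k$ of $g$ and $Rb$ are obtained by formal substitution,
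so they are the same for both signs $\sigma$. We have
$$g=ik/\alpha+\gamma k^2+O(k^3),\qquad \alpha=M'(\tau_j)/(iF_k(0,\tau_j)).$$
For $\sigma=-$, the function $F$ is real. Then $g$ is real,
$Rb=b(p,\tau_j+g(p))$, and $-p^2$ is an eigenvalue when $s=g(p)$. This gives
\eqref{alpha}. Conversely, \eqref{alpha} and $F_k(0,\tau_j)\ne0$ imply
$M'(\tau_j)\ne0$. For $\sigma=+$, one has $\im g\ge cp$, so $s-g$ vanishes only
at $p=s=0$. In both cases \eqref{prep} and \eqref{div} therefore extend to all
$p\le p_0$ and all $\tau$. We may assume that $RQ$ does not vanish.

Define the phase and its cubic approximation by
$$\Theta=-\omega s+\frac1\e\int_0^k2k\,g\,dk,\qquad
\Theta^0=-\omega s+\frac{2ik^3}{3\alpha\e}.$$
Then $\Theta_\omega=g-s$ and $\Theta-\Theta^0=(\gamma k^4/2+O(k^5))/\e$. For
$\sigma=+$, one has $|e^{i\Theta}|\le e^{-c(h\omega)^{3/2}}$.

We write $b\in\cS^\mu$ if $|\p_\omega^nb|\le C_n|\omega|^{\mu-n}$ for all $n$,
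uniformly in $\e$ and in any other parameters. Smooth functions of $p$ belong
to $\cS^0$, and $p\in\eta\cS^{1/2}$.

\subsection{The amplitude}
Fix a smooth $\chi$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on
$[1,\infty)$. For $\zeta\in C_0^\infty([0,p_0))$, put
$$W[\zeta]=\int\chi(\sigma\omega)\zeta(p)\,a(\omega)\,e^{i\Theta}d\omega,
\qquad W^0=\int\chi(\sigma\omega)\,e^{-i\omega s}d\omega .$$
The distribution $W^0$ is smooth and rapidly decaying away from $s=0$. The
function $sW^0$ is smooth and equals $-i\sigma$ at $s=0$.

\begin{Le}\label{wkb}
There is an amplitude $a=a_0(p)+\tilde a(\omega)$, with $a_0$ smooth,
$a_0(0)=1$, and $\tilde a\in\eta\cS^{-1/2}$ for $|\omega|\ge\frac12$, that has
the following properties.

{\rm(i)} Consider a compact set of $\tau$ on which $s\notin g(\supp\zeta')$. If
$\zeta=1$ near $0$, then $PW[\zeta]=MW^0+O(\eta)$ in $C^\infty$ on this set. If
$\zeta=0$ near $0$, then $PW[\zeta]$ is negligible in $C^\infty$ on it.

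{\rm(ii)} Let $\zeta=1$ near $0$, and let $\theta\in C_0^\infty(\R)$ equal $1$
near the set where $s\in g(\supp\zeta)$. Then
$(1-\theta)(W[\zeta]-W^0)=O(\eta)$ in the Schwartz space.
\end{Le}
\begin{proof}
For $w(\omega,\tau)$ with compact support in $\omega$, integration by parts
gives
\begin{equation}\label{ibp}
\int(s-g)\,w\,e^{i\Theta}d\omega=-i\int w_\omega\,e^{i\Theta}d\omega .
\end{equation}
Note that $\e^nF_n=\omega^{-n}k^{2n}F_n$ and $\omega\p_\omega=\frac p2\p_p$.
Starting with \eqref{prep}, apply \eqref{ibp} and \eqref{div} alternately. For
$w=\chi\zeta a$ and any $L>N$, we obtain
\begin{equation}\label{Ln}
PW[\zeta]=\int\Big(\sum_{n=1}^{L}\cL_nw\Big)e^{i\Theta}d\omega,\qquad
\cL_n=\omega^{-n}\sum_{l=0}^nb_{nl}\,(\omega\p_\omega)^l .
\end{equation}
For $n<L$, the $b_{nl}$ are smooth functions of $p$ alone, independent of $L$.
The coefficients of the remainder $\cL_L$ depend also on $\tau$. Each $b_{n0}$
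is divisible by $p$, since this is so for $\cL_1$ and for the terms $\e^nF_n$,
and each step preserves this property. Explicitly,
$$\cL_1=\frac{\e}{2ik}\big(RQ\,\p_k+R(Q_k)+2ik\,RF_1\big).$$
Thus $\cL_1a_0=0$ is a regular equation in $p$. It has a smooth non-vanishing
solution whose Taylor series in $k$ does not depend on $\sigma$, and
\begin{equation}\label{a01}
a_0=1+a_{01}k+O(k^2),\qquad a_{01}=-(Q_k/Q)(0,\tau_j).
\end{equation}
Moreover, $\cL_1=-i(RQ)\,a_0\,\p_\omega\,a_0^{-1}$ and
$\cL_na_0\in\eta\cS^{1/2-n}$.

For $n\ge1$, solve $\cL_1a_n=-\sum_{l=2}^{n+1}\cL_la_{n+1-l}$ by integrating
from $p=p_0$. By induction, the right-hand side is in $\eta\cS^{-1/2-n}$, so
$a_n\in\eta\cS^{1/2-n}$. Also, $\e^{-n}a_n$ is a function of $p$ alone. Let
$\tilde a$ be an asymptotic sum of the $a_n$, $n\ge1$, in these classes.

There are now three kinds of terms in \eqref{Ln}. Those in which the cutoffs
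are not differentiated add up to an amplitude in $\eta\cS^{1/2-L}$. Those
containing a derivative of $\zeta$ are negligible, because there
$|\omega|\asymp1/\e$ and $|\Theta_\omega|\ge c$. Those containing a derivative
of $\chi$ are supported in $\frac12\le|\omega|\le1$, and they differ by
$O(\eta)$ from their values at $\eta=0$. These values are what the same
procedure gives for $MW^0$. Since $L$ is arbitrary and each $\tau$-derivative
costs one power of $\omega$, this proves (i).

On $\supp(1-\theta)$ one has $|s-g|\ge c\langle s\rangle$. Divide by $s-g$ and
apply \eqref{ibp}, $L$ times. The terms without derivatives of $\chi$ are in
$\eta\langle s\rangle^{-L}\cS^{1/2-L}$. The others differ by
$O(\eta\langle s\rangle^{-L})$ from the corresponding terms for $W^0$. This
proves (ii).
\end{proof}

\subsection{Estimates of integrals}
We use van der Corput's lemma \cite[Chapter VIII]{St}: if $\Theta$ is real and
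$|\Theta^{(l)}|\ge\lambda$ on an interval, where $l=2$ or $3$, then
$|\int be^{i\Theta}|\le C\lambda^{-1/l}(\sup|b|+\operatorname{Var}b)$.

\begin{Le}\label{est}
Let $b\in\cS^\mu$ be supported in $p<p_0$. Assume that $\sigma=+$, or that
$\alpha s\ge-Ch$, or that $|s-g|\ge c$ on $\supp b$. Then, with $\rho=|s|+h$,
\begin{align}
\Big|\int b\,e^{i\Theta}d\omega\Big|&\le C\rho^{-\mu-1},&&\mu>-1,\label{est1}\\
\Big\|\int b\,e^{ikx+i\Theta}d\omega\Big\|_{L^2(\R_+)}&\le C\eta^{-1}h^{-\mu},
&&\mu>-3/4.\label{est2}
\end{align}
In the first two cases, $\Theta$ can be replaced with
$\Theta^0+t(\Theta-\Theta^0)$, $0\le t\le1$. For $\sigma=-$, the amplitude in
\eqref{est2} may depend on $x$, and for $\sigma=-$, $\mu=0$, this estimate
holds for all $s$.
\end{Le}
\begin{proof}
Decompose $b$ into dyadic pieces with $|\omega|\asymp\Lambda$. Each piece
contributes $O(\Lambda^{\mu+1})$. If $\Lambda\rho$ is large enough, the
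assumptions give $|\Theta_\omega|\ge c(|s|+p)\ge c\rho$, and hence
$\p_\omega^n(1/\Theta_\omega)=O(\rho^{-1}\Lambda^{-n})$. Integration by parts
then gains any power of $(\Lambda\rho)^{-1}$. Summing, we get \eqref{est1}.

For $\sigma=+$, estimate \eqref{est2} follows from \eqref{planch} and the bound
for $|e^{i\Theta}|$. For $\sigma=-$, the factor $e^{-px}$ multiplies the bound
for each piece by $e^{-c\eta\Lambda^{1/2}x}$, whose norm is
$C\eta^{-1/2}\Lambda^{-1/4}$. The sum is $O(\eta^{-1/2}\rho^{-\mu-3/4})$, which
gives \eqref{est2}. If $\alpha s<-Ch$, the lower bound for $|\Theta_\omega|$
fails only for boundedly many additional pieces, those with $p\asymp|s|$. There
$|\Theta_{\omega\omega}|\asymp\eta\Lambda^{-1/2}$. For $\mu=0$, van der
Corput's lemma bounds the norm of each of them by $C/\eta$.
\end{proof}

\subsection{The bound state}
\begin{Le}\label{bound}
Let $\sigma=-$. Let $\zeta$ vanish near $0$ and equal $1$ near a compact
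interval $\Delta$. For $s\in g(\Delta)$, one has
$\Phi[W[\zeta]]=d_j\Psi^{(j)}+O(\e^{N-1})$ in $L^2$, where $d_j$ is independent
of $\tau$ and
\begin{equation}\label{dj}
d_j=e^{\frac{i\pi}4\sgn\alpha_j}\,(2\pi|\alpha_j|/\e)^{1/2}\,(1+O(\e)).
\end{equation}
\end{Le}
\begin{proof}
On $\supp\zeta$, the amplitude $af^N$ is an $H^2$-valued function of $p$ with
an expansion in powers of $\e$. At the stationary point,
$\e\omega=E_j(\tau)$. The critical value of $\Theta$ has $\tau$-derivative
$-\omega$ and vanishes at $s=0$. The method of stationary phase therefore gives
$$\Phi[W[\zeta]]\sim\e^{-1/2}e^{-\frac i\e\int_{\tau_j}^\tau E_j}
\sum_n\e^nu_n(x,\tau).$$
By \eqref{res} and Lemma~\ref{wkb}(i), the $u_n$ with $n\le N$ satisfy the
adiabatic recursion and the Dirichlet condition. The uniqueness of the formal
solution gives the claim, with some $d_j$.

The coefficient $u_0$ does not depend on $\zeta$, so it is the same multiple of
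the normalized eigenfunction for all $\Delta$. We can thus compute this
multiple in the limit $p\to0$. Formula \eqref{dj} follows from $a_0(0)=1$ and
$$\Theta_{\omega\omega}=\frac{\e(1+O(p))}{2\alpha p},\qquad
\|f(\cdot,ip,\tau)\|^2=\frac{1+O(p)}{2p}.\qedhere$$
\end{proof}

\section{An integral representation for $\Psi$}\label{s:rep}
In this section we assume (S) and combine the local solutions. After increasing
$T$ slightly, we may assume that $M(T)\ne0$.

\subsection{Cutoffs}
We use the \emph{incoming} pair $(j,\sigma)=(0,-)$ and the \emph{outgoing}
pairs $(j,\sigma_j)$, where $\sigma_j=\sgn\alpha_j$ and $0\le j\le m$. Take
$p_0$ so small that the intervals $\tau_j+g([0,p_0])$ for $\sigma=-$ are
disjoint, lie in $(T_0,T)$, and contain no other critical moments. Fix $\zeta$
equal to $1$ on $[0,p_0/2]$. For each pair, set
$$W=W[\zeta],\qquad W^{\rm lo}=W[\zeta(4\,\cdot)],\qquad
W^{\rm hi}=W-W^{\rm lo}.$$
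For $\sigma=-$, put $\tau_j^*=\tau_j+g(2p_0/5)$. This moment precedes $\tau_0$
if $j=0$, and it follows $\tau_j$ if $\tau_j$ is a birth.

Choose $\theta_j,\vartheta_j\in C_0^\infty$, supported in disjoint intervals
around the points $\tau_j$ that contain none of the $\tau_i^*$. We require that
$\theta_j$ satisfy the condition of Lemma~\ref{wkb}(ii) for $W^{\rm lo}$, and
that $\vartheta_j=1$ near $\supp\theta_j$. For each pair, put
$$U=\theta_jW^{\rm lo}+W^{\rm hi},\qquad
r=P(\theta_jW^{\rm lo})+\vartheta_jPW^{\rm hi}.$$
By causality, $r$ vanishes to the left of $\supp\vartheta_j$. Also,
$r=\vartheta_jPW+(1-\vartheta_j)PW^{\rm lo}-P((1-\theta_j)W^{\rm lo})$. Hence
Lemma~\ref{wkb} and \eqref{PM} give
\begin{equation}\label{r}
r=e+O(\eta)\ \text{ in } C^\infty,\qquad e=M\theta_jW^0,\qquad
e(\tau_j)=-i\sigma M'(\tau_j)\ne0.
\end{equation}
The difference $PU-r=(1-\vartheta_j)PW^{\rm hi}$ is negligible, unless
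$\sigma=-$ and $\tau$ lies on the side of $\tau_j^*$ away from $\tau_j$.

\subsection{Solving the boundary equation}
We work on $I=[\tau_0^*,T]$. The first approximation is
$$B^0=U_0^-+U_0^++u_0,\qquad
u_0=\theta_0\int(1-\chi(|\omega|))\,e^{-i\omega(\tau-\tau_0)}d\omega .$$
Its construction does not use (S). By \eqref{r} and \eqref{PM},
\begin{equation}\label{q1}
r_0^-+r_0^++Pu_0=2\pi M\delta(\tau-\tau_0)+O(\eta)=O(\eta)
\quad\text{in } C^\infty(I),
\end{equation}
and this function vanishes near $\tau_0^*$.

Let $q=O(\eta^n)$ in $C^\infty(I)$ be any function vanishing near $\tau_0^*$.
For the outgoing pairs, put $c_j'=q(\tau_j)/e_j(\tau_j)$, and let
$u'=(q-\sum_jc_j'e_j)/M$. Since the zeros of $M$ are simple, $u'=O(\eta^n)$ in
$C^\infty(I)$. Extend $u'$ by zero to the left, and to the right by a
continuous extension operator with values in $C_0^\infty$. By \eqref{r},
\eqref{PM} and causality,
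$$q-\sum_jc_j'r_j-Pu'=O(\eta^{n+1})\quad\text{in } C^\infty(I),$$
and the left-hand side vanishes near $\tau_0^*$.

Starting from \eqref{q1} and repeating this step $2N$ times, we obtain
\begin{equation}\label{B}
B=B^0+\sum_{j=0}^mc_jU_j+\eta u,\qquad c_j=O(\eta).
\end{equation}
The sum is over the outgoing pairs, and $u$ is bounded in $C_0^\infty$ and
vanishes for $\tau\le\tau_0^*$. On $I$ we have
\begin{equation}\label{PB}
PB=\sum_{\text{births}}c_j(1-\vartheta_j)PW_j^{\rm hi}+O(\e^N)
\quad\text{in } C^\infty .
\end{equation}

\begin{Pro}\label{rep}
For $\tau\in I$, in $L^2(\R_+)$,
\begin{equation}\label{rep1}
d_0\Psi=\Phi[B]+\sum_{\text{\rm births},\ \tau_j^*\le\tau}
c_j\big(d_j\Psi^{(j)}-\Phi[W_j^{\rm hi}]\big)+O(\e^{N-1}).
\end{equation}
For any symbol $b$, with the sum taken over all pairs,
\begin{equation}\label{rep2}
\Op(b)B=\sum_{(j,\sigma)}C_j^\sigma\int_{\sigma\omega>0}
b\,\zeta\,(a_0+\eta b_j^\sigma)\,e^{i\Theta}d\omega
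+\eta\int b\,b_*(\omega)\,e^{-i\omega\tau}d\omega .
\end{equation}
Here $a_0$ and $\Theta$ depend on the pair; $C_0^-=1$, $C_0^+=1+c_0$, and
$C_j^\sigma=c_j$ for $j\ge1$; the $b_j^\sigma\in\cS^{-1/2}$ vanish for
$|\omega|<\frac12$; and $b_*=O(\langle\omega\rangle^{-l})$ for every $l$.
Formula \eqref{rep2} also holds for $B^0$, with all $c_j=0$.
\end{Pro}
\begin{proof}
Consider the moment $\tau_0^*$. By causality, only the functions $W^{\rm hi}$
contribute to $\Phi[B]$ there. The outgoing ones are negligible, being
exponentially small or non-stationary. So \eqref{rep1} holds at $\tau_0^*$ by
Lemma~\ref{bound}. By the same lemma, the right-hand side of \eqref{rep1} has
jumps $O(\e^{N-1})$ at the other moments $\tau_j^*$. Between these moments, by
\eqref{res} and \eqref{PB}, it satisfies the equation and the boundary
condition up to $O(\e^N)$. Section~\ref{s:stab} now gives \eqref{rep1}.

To get \eqref{rep2}, write $U=W-(1-\theta_j)W^{\rm lo}$ and set
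$b_j^\sigma=\chi\tilde a/\eta$. By Lemma~\ref{wkb}(ii), the function $B^0$
differs from
$$W_0^-+W_0^++\int(1-\chi(|\omega|))\,e^{-i\omega(\tau-\tau_0)}d\omega$$
by $O(\eta)$ in the Schwartz space. Likewise, $c_j(U_j-W_j)=O(\eta)$. For
$|\omega|\le1$ one has $a_0e^{i\Theta}=e^{-i\omega s}+O(\eta)$, so removing the
cutoff $\chi$ from the terms with $a_0$ changes only $b_*$.
\end{proof}
We call the integrals in the sum \eqref{rep2} \emph{pieces}. If there are no
births and $N$ is large, then $\Psi-d_0^{-1}\Phi[B]$ is, uniformly in $x$,
smaller than any prescribed power of $\e$.

\section{Breakdown of the adiabatic expansion}
We prove Theorem~\ref{th1}. If $\tau$ is bounded away from $\tau_0$, it follows
from \eqref{adia} and \eqref{FAas}. So let $s=\tau-\tau_0\le0$ be small, and
take $T$ so close to $\tau_0$ that $m=0$.

In the formula \eqref{rep2} for $\Phi[B]$, keep only
$J=\int_\R\zeta a_0f\,e^{i\Theta}d\omega$. The omitted terms with $\sigma=+$
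are $O(\eta/h)$, and the term with $b_*$ is $O(\eta)$. In the variable $p$, the
omitted terms with $\sigma=-$ are integrals of $e^{i\Theta}$ against bounded
functions of variation $O(|\ln\e|)$. Since $|\p_p^3\Theta|\ge c/\e$, they are
$O(h|\ln\e|)$. As $|d_0|\asymp1/\eta$, we get
$\Psi=d_0^{-1}J+O(\e^{2/3})$.

As in \cite{F}, we treat $J$ by the method of Chester, Friedman and Ursell
\cite{CFU}, here for a phase that is only smooth. Put $\kappa=-ik$. Then
$$J=\frac2\e\int\zeta a_0f\,e^{i\Theta}\,\kappa\,d\kappa,\qquad
\e\Theta=s\kappa^2+\frac{2\kappa^3}{3\alpha_0}+O(\kappa^4),$$
where the path goes from $-i\infty$ to $0$ and then to $+\infty$. The cutoffs
are constant near the stationary points and produce only negligible terms, so
we omit them.

On the real ray, \cite[Theorem 7.5.13]{H} gives a smooth increasing change of
variable, depending smoothly on $s$, that turns $\e\Theta$ into a cubic
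polynomial with leading coefficient $1/3$. The point $\kappa=0$ is critical,
with critical value $0$. After a shift, therefore,
$$\e\Theta=u^3/3-\lambda u^2,\qquad u=u(\kappa,s),\quad u(0,s)=0,\quad
\lambda=\lambda(s)\ge0 .$$
The other critical value is $-\int_\tau^{\tau_0}|E|=-4\lambda^3/3$, so
$\lambda=hZ$. Write
$$a_0f\,\kappa\,d\kappa=\big(b_0+(u-2\lambda)\,b_1(u)\big)\,u\,du,$$
where $b_0=b_0(x,\tau)$, the function $b_1$ is smooth, and both are independent
of $\e$.

On the imaginary ray, $|e^{i\Theta}|\le e^{-c|\kappa|^3/\e}$, and $\e\Theta$ and
$a_0f$ have the same Taylor series in $\kappa$ as on the real ray. So the last
two identities hold there to any prescribed order in $\kappa$ if $u$ and $b_1$
are replaced by their Taylor polynomials at $0$ of high degree. This changes
$J$ by $O(h)$.

Now $u(u-2\lambda)=\p_u(\e\Theta)$. Integrate the term with $b_1$ by parts on
both rays. The boundary terms at $0$ cancel. What remains is
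$2i\int b_1'e^{i\Theta}du=O(h)$, by van der Corput's lemma on the real ray and
by a direct estimate on the other. The term with $b_0$ is the integral of an
entire function, and it reduces to \eqref{FA}. Hence
$$J=4\sqrt\pi\,e^{i\pi/4}h^{-1}b_0\,\cF(Z)+O(h),\qquad
\Psi=\e^{1/6}\tilde b(x,\tau)\,\cF(Z)+O(\e^{2/3}),$$
with $\tilde b$ independent of $\e$. Fix $\tau<\tau_0$, let $\e\to0$, and
compare with \eqref{adia} using \eqref{FAas}. This gives
$\e^{1/6}\tilde b=Z^{-1/2}\psi$. \qed

\section{After the disappearance: the case of $\tau\ge\tau_0$}
In this section we assume (S). We prove Theorem~\ref{th2} and formula
\eqref{recapture}.

\subsection{The contribution of one piece}
Consider the symbol $\mathfrak b=Mf^N-f(x,0,\tau)F^N$, for which
\begin{equation}\label{Opb}
\Op(\mathfrak b)B=M\,\Phi[B]-f(x,0,\tau)\,PB .
\end{equation}
By \eqref{wr}, $\mathfrak b=ik\varphi+k^2b_2+\e b_3$ with $b_2,b_3$ smooth in
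$k$. At $k=0$, $\tau=\tau_j$, one has $b_2=-fF_{kk}/2$. At this point,
\eqref{prep}, \eqref{a01} and \eqref{wr} give
$$F_k=-iQ/\alpha,\qquad F_{kk}/2=Q\,(ia_{01}/\alpha-\gamma),\qquad
f=\alpha\varphi/Q .$$
So $b_2=(\alpha\gamma-ia_{01})\varphi$ there, and
\begin{equation}\label{ba0}
\mathfrak b\,a_0=(ik+\alpha\gamma k^2)\,\varphi+O(|s|p^2+p^3+\e),
\end{equation}
with the corresponding symbol estimates. Define the oscillatory integrals
$$\cV_j^\sigma=\int_{\sigma\omega>0}\Big(1+\frac{i\gamma\e\omega^2}2\Big)
e^{i\Theta^0}d\omega,\qquad
Y_j^\sigma=\alpha\,(s\cV_j^\sigma+i\sigma).$$
Since $se^{i\Theta^0}=(ik/\alpha+i\p_\omega)e^{i\Theta^0}$, integration by parts
gives
\begin{equation}\label{Y}
Y_j^\sigma=\int_{\sigma\omega>0}
\Big(ik+\alpha\gamma k^2-\frac{\gamma k^5}{2\e}\Big)e^{i\Theta^0}d\omega .
\end{equation}

\begin{Le}\label{piece}
Let $\sigma=+$ or $\alpha s\ge0$, and let $x$ be bounded. Then
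$Y_j^\sigma=O(\eta\rho_j^{-3/2})$ and
$$\int_{\sigma\omega>0}\mathfrak b\,\zeta\,(a_0+\eta b_j^\sigma)\,
e^{i\Theta}d\omega=\varphi\,Y_j^\sigma+O(\eta^2/\rho_j).$$
Both estimates can be differentiated once in $\tau$, with the loss of a factor
$1/\rho_j$.
\end{Le}
\begin{proof}
Inserting $\zeta$ into \eqref{Y} causes a negligible error, since the phase is
non-stationary for $p\ge p_0/2$. The first estimate then follows from
\eqref{est1} and $\eta\le\rho^{3/2}$.

For the second, use \eqref{ba0}, and expand $e^{i\Theta}$ to first order in
$\Theta-\Theta^0$, with the integral form of the remainder. The leading terms
give $\varphi$ times \eqref{Y}. The remaining amplitudes are of the sizes
$$|s|p^2,\quad p^3,\quad \e,\quad \eta p|\omega|^{-1/2},\quad p^6/\e,\quad
p^9/\e^2 .$$
By \eqref{est1}, each contributes $O(\eta^n\rho^{2-3n/2})$ with $2\le n\le5$,
which is $O(\eta^2/\rho)$. Differentiation in $\tau$ either raises $\mu$ by one
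or falls on the amplitude, which has a bounded $\tau$-derivative by
Lemma~\ref{jost}.
\end{proof}

The substitution $k=(\alpha_j\e/2)^{1/3}u$ gives $\omega=u^2/\ell_j$ and
$i\Theta^0=iz_ju^2-u^3/3$. Therefore, at a death $\tau_j$,
\begin{equation}\label{Vexpl}
\cV_j^+=\frac2{\ell_j}(\cD_j\cA)(z_j),\qquad
\cV_0^++\cV_0^-=\frac{4\sqrt\pi\,e^{i\pi/4}}{\ell_0}(\cD_0\cF)(z_0).
\end{equation}
Put $G=Y_0^++Y_0^-=\alpha_0(\tau-\tau_0)(\cV_0^++\cV_0^-)$. By \eqref{FAas},
for $\tau\ge\tau_0+\delta$,
\begin{equation}\label{G}
G=G^\infty+O(\eta^3)\ \text{ in } C^1,\qquad
G^\infty(\tau)=\sqrt\pi\,e^{-i\pi/4}\,\eta\,(\tau-\tau_0)^{-3/2}.
\end{equation}

\subsection{The coefficients $c_j$}
Evaluate \eqref{Opb} at $\tau=\tau_j$, $j\ge1$, and at a point $x$ where
$\varphi\ne0$. Since $M(\tau_j)=0$, the right-hand side is $O(\e^N)$ by
\eqref{PB}. On the left, use \eqref{rep2}. The term with $b_*$ and the pieces
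with indices other than $0$ and $j$ contribute $O(\eta^2)$, by \eqref{est1}.
Since $Y_j^{\sigma_j}(\tau_j)=i|\alpha_j|$, Lemma~\ref{piece} gives
$G(\tau_j)+i|\alpha_j|c_j=O(\eta^2)$. Thus, both for deaths and for births,
\begin{equation}\label{cj}
c_j=iG^\infty(\tau_j)/|\alpha_j|+O(\eta^2).
\end{equation}

\subsection{Proof of Theorem~\ref{th2}}
Now there are no births, and $PB=O(\e^N)$. By \eqref{Opb}, \eqref{rep2} and
Lemma~\ref{piece},
$$M\,\Phi[B]=\varphi\,\Big(G+\sum_{j\ge1}c_jY_j^+\Big)
+O(\eta^2\rho_0^{-3/2}),\qquad\tau\ge\tau_0 .$$
This can be differentiated once, with the loss of a factor $1/\min_j\rho_j$.

For $\tau\le\tau_1-\delta$, the sum is $O(\eta^2)$ in $C^1$. So the function
$M\Phi[B]-\varphi G$ is $O(\eta^2\rho_0^{-3/2})$, its derivative is
$O(\eta^2\rho_0^{-5/2})$, and it vanishes at $\tau_0$. Divide it by $M$, using
the mean value theorem where $\tau-\tau_0\le h$. We get
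$$\Phi[B]=\varphi\,G/M+O(\eta^2\rho_0^{-5/2}).$$
Together with \eqref{dj} and \eqref{Vexpl}, this is \eqref{near0}.

For $\tau_{j-1}+\delta\le\tau\le\tau_{j+1}-\delta$, formulas \eqref{G} and
\eqref{cj} show that
$$M\,\Phi[B]-\varphi\,\Big(G^\infty(\tau)
+G^\infty(\tau_j)\big(i(\tau-\tau_j)\cV_j^+-1\big)\Big)$$
is $O(\eta^2)$ and has derivative $O(\eta^2/\rho_j)$. It vanishes at $\tau_j$.
Dividing by $M$ in the same way, and using \eqref{dj} and \eqref{Vexpl}, we
obtain \eqref{nearj}. Formula \eqref{between} follows from \eqref{FAas}. \qed

\subsection{Proof of formula \eqref{recapture}}
The product $\langle\Psi^{(j)},\Psi\rangle$ is conserved. Up to a phase,
$\Psi^{(j)}$ is within $O(\e)$ of the eigenfunction of $E_j$. It is therefore
enough to consider $\tau=\tau_j^*$. By \eqref{rep1}, at this moment
$$d_0\Psi=\Phi[B']+\sum c_id_i\Psi^{(i)}+O(\e^{N-1}),\qquad
B'=B-\sum c_iW_i^{\rm hi},$$
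where the sums are over the births with $i\le j$.

The eigenfunction $\tilde\psi$ decays exponentially. Hence
$b=\langle\tilde\psi,f^N\rangle$ is smooth in $k$, and
$\langle\tilde\psi,\Phi[B']\rangle=\Op(b)B'$. All pieces of $B'$ are
non-stationary at $\tau_j^*$, so \eqref{est1} gives
$\Op(b)B'=b|_{k=0}\,B'(\tau_j^*)+O(\eta)$. Moreover, $B'(\tau_j^*)=O(\eta)$ by
\eqref{B}, because all the $\theta_i$ vanish at $\tau_j^*$. Thus $\Phi[B']$
contributes $O(\e)$ to $\langle\tilde\psi,\Psi\rangle$.

For $i<j$, one has $\langle\tilde\psi,\Psi^{(i)}\rangle=O(\eta)$. If $E_i$
still exists at $\tau_j^*$, this follows from the orthogonality of
eigenfunctions. If $E_i$ has died, it follows from \eqref{recapture} for
$\Psi^{(i)}$, by induction on the number of critical moments between the death
and the birth. So these terms also contribute $O(\e)$, and
$$|\langle\tilde\psi,\Psi\rangle|=|c_jd_j/d_0|+O(\e).$$
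Substituting \eqref{dj} and \eqref{cj}, we get \eqref{recapture}. \qed

\section{The solution on the whole half-line}
It remains to prove Theorem~\ref{th3} and the first assertion of
Theorem~\ref{th4}. Let $\tau\ge\tau_0-Ch$. All norms are in $L^2(\R_+)$.

\subsection{Simple critical moments}
We apply Lemma~\ref{est} to \eqref{rep2} with $b=f^N$. By Lemma~\ref{jost},
$$f^N-e^{ikx}f(x,0,\tau)\in
\langle x\rangle^{-1}\big(\eta\cS^{1/2}+\e\cS^0\big).$$
So, by \eqref{est1}, replacing $f^N$ with $e^{ikx}f(x,0,\tau)$ in a piece that
does not correspond to a birth changes it by $O(1)$ in norm. By \eqref{est2},
every piece has norm $O(1/\eta)$. Therefore the terms containing the
coefficients $c_j$, including the sum in \eqref{rep1}, contribute $O(\eta)$ to
$\Psi$. By \eqref{planch}, so does the term with $b_*$.

In the two pieces with $j=0$, replace $a_0+\eta b_0^\sigma$ with $1$ and
$\Theta$ with $\Theta^0$. The errors have amplitudes in $\eta\cS^{1/2}$ and
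$\e\cS^2$. By \eqref{est2}, they contribute $O(\eta h^{-1/2}+\e h^{-2})=O(h)$
to $\Psi$. Removing $\zeta$ causes a negligible error. Finally, the
substitution $k=\beta u$ gives
$$d_0^{-1}\int_\R e^{ikx+i\Theta^0}d\omega
=2\sqrt\beta\,\cF(z_0,\beta x)\,(1+O(\e)).$$
This proves Theorem~\ref{th3} under (S). The same argument, without (S), shows
that the function $\Phi^0=d_0^{-1}\Phi[B^0]$ satisfies
\begin{equation}\label{Phi0}
\big\|\Phi^0-2\sqrt\beta\,f(x,0,\tau)\,\cF(z_0,\beta x)\big\|=O(\e^{1/3}).
\end{equation}

\subsection{Arbitrary critical moments}
As in Proposition~\ref{rep}, $\Phi^0=\Psi+O(\e^{N-1})$ at $\tau_0^*$. By
\eqref{q1}, the boundary value $q(\tau)=\Phi^0(0,\tau)$ is $O(\e)$ in
$C^\infty(I)$. Let $\varphi_1(x,\tau)$ be the zero-energy solution with
$\varphi_1(0)=1$ and $\varphi_1'(0)=0$. Then $\varphi_1$ and
$\p_\tau\varphi_1$ are $O(\langle x\rangle)$, and $\p_x\varphi_1=O(1)$.

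The function $q(\tau)\varphi_1(x,\tau)\zeta(\eta x)$ has boundary value $q$ and
norm $O(\e\eta^{-3/2})=O(\e^{1/4})$. It satisfies the differential equation up
to $O(\e^{5/4})$. Subtracting it from $\Phi^0$ and using Duhamel's formula, we
get
\begin{equation}\label{quarter}
\|\Psi-\Phi^0\|=O(\e^{1/4}).
\end{equation}
Together with \eqref{Phi0}, this is the general estimate of Theorem~\ref{th3}.
For fixed $\tau>\tau_0$, estimate \eqref{est1} gives
$\langle\tilde\psi,\Phi^0\rangle=O(\eta)$. So \eqref{quarter} also implies the
first assertion of Theorem~\ref{th4}.

\subsection{Optimality of the exponent $1/4$}
Let $v$ be independent of $\tau$ on an interval
$[\tau',\tau'']\subset(\tau_0,T]$, and let $M=0$ there. Such a potential is
obtained, for example, by smoothly stopping the time in \eqref{well} at the
next critical moment. On this interval $F^N=kF_k(0,\tau)+O(p^2+\e)$. The proof
of Lemma~\ref{piece} gives $\Op(ik)B^0=G^\infty+O(\eta^2)$. Hence
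$$q(\tau)=c_*\,\e\,(\tau-\tau_0)^{-3/2}+O(\e^{3/2}),\qquad c_*\ne0 .$$

Let $n(\xi,\tau)$ be an even Gaussian solution of $in_\tau=-n_{\xi\xi}$, so
wide that $|n(0,\tau)-1|\le1/2$ on $[\tau',\tau'']$. Put
$w=f(x,0,\tau)\,n(\eta x,\tau)$. Then $w(0,\tau)=0$,
$\|w\|=O(\e^{-1/4})$, and
$$(i\e\p_\tau-H)w=2\eta\,f_x\,n_\xi(\eta x,\tau)=O(\e)\quad\text{in } L^2,$$
because $n_\xi(0,\tau)=0$ and $f_x$ decays rapidly. Green's formula and
\eqref{quarter} give
$$\frac d{d\tau}\langle w,\Psi-\Phi^0\rangle=
-\frac i\e\,f_x(0,0,\tau)\,\overline{n(0,\tau)}\;q(\tau)+O(\e^{1/4}).$$
Here $f_x(0,0,\tau)$ is a non-zero constant. So the increment of
$\langle w,\Psi-\Phi^0\rangle$ over $[\tau',\tau'']$ is bounded away from zero.
Consequently, $\|\Psi-\Phi^0\|\ge c\,\e^{1/4}$ at $\tau'$ or at $\tau''$. In
view of \eqref{Phi0}, this completes the proof of Theorem~\ref{th3}. \qed

\end{document}
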